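\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Lump chains of positive depth in the KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the behavior at space-time infinity of Grammian solutions of the KP-I equation of arbitrary rank, order and depth. For every choice of coefficients and for generic eigenvalues, the solution resolves into simple lump chains, line-solitons, their junctions, and finitely many lumps, with a uniform error estimate. This proves, in asymptotic form, a conjecture of Lester, Gelash, Zakharov and Zakharov. The polynomial factors in the eigenfunctions displace the chains by logarithmic distances, which we compute. For coefficients in general position, multiple chains split into equally spaced simple ones and triple points open into honeycombs. We also count the lumps that are emitted and absorbed, and show by an example that the condition on the eigenvalues cannot be removed.
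\end{abstract}
\end{frontmatter}

\section{Introduction}

The KP-I equation
\begin{equation}
[u_t+6uu_x+u_{xxx}]_x=3u_{yy}
\label{eq:KP}
\end{equation}
was introduced in~\cite{KP} as a model of weakly nonlinear waves in media with positive dispersion. Its elementary traveling waves are line-solitons, rational lumps~\cite{MZBIM}, and periodic chains of lumps~\cite{PS,Zaitsev}. All three can be obtained from the Grammian form of the $\tau$-function~\cite{Nakamura,ZS}.

Lester, Gelash, D.~Zakharov and V.~Zakharov~\cite{LGZZ} used this form to construct solutions in which lump chains merge and split. Their solutions are labeled by the rank $M$ of the determinant, the number $N$ of eigenvalues, called the order, and the depth $S$, which is the largest degree of a polynomial factor in the eigenfunctions. They described the case $S=0$, mainly for $M=1$. For $S>0$ they gave one example, and conjectured that the general solution is an arrangement of chains that emit and absorb individual lumps, accompanied in the regular case by line-solitons. They left open the classification of these solutions, and the case where the constant matrix in the Grammian is nonzero and singular.

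Several special cases have been studied since. Stepanyants, D.~Zakharov and V.~Zakharov~\cite{SZZ} analyzed solutions of rank one and two in which line-solitons emit, absorb and exchange lumps and chains. Their examples include singular constant matrices and logarithmically bent solitons. Related families appear in~\cite{Rao,Zhang}, and a degenerate pair of curved chains appears in~\cite{QW}. The purely rational solutions are well understood through integer partitions and Wronskians of Hermite polynomials~\cite{CZ,YY1,YY2}. For $1+1$-dimensional equations, it is classical that a multiple eigenvalue produces logarithmically separating solitons~\cite{WO}. We are not aware of a general result for KP-I eigenfunctions that mix several multiple eigenvalues.

In this paper we obtain such a result, with no restriction on $M$, $N$, $S$ or the coefficients, and for any positive semidefinite constant matrix. Comparing exponentials, as in~\cite{LGZZ} and in the theory of KP-II solitons~\cite{BC,KW}, is not sufficient here. A single edge of the exponential diagram may carry many chains, whose positions depend on the polynomial factors. We isolate the leading polynomial attached to each exponential, and show by a matroid argument that it is not identically zero. The Pl\"ucker relations then force the solution to have depth zero locally.

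\section{The Grammian $\tau$-function and the main theorem}
\label{sec:setup}

Write $z=(x,y,t)$, $R=|z|$, and $\phi(z,\la)=\la x+i\la^2y-4\la^3t$. Fix distinct eigenvalues $\la_n=a_n+ib_n$ with $a_n>0$, and multiplicities $\mu_n\geq1$, for $n=1,\ldots,N$. Let $C=(C_{j,ns})$ be a complex matrix with $M$ independent rows, and let $c$ be a Hermitian positive semidefinite $M\times M$ matrix of rank $r$. Then
\begin{equation}
u=2\pa_x^2\log\det\left[c_{ij}+\int_{-\infty}^x\psi_i\overline{\psi}_j\,dx'\right],\qquad
\psi_j=\sum_{n=1}^N\sum_{s=0}^{\mu_n-1}\frac{C_{j,ns}}{s!}\,\pa_\la^se^{\phi(z,\la)}\Big|_{\la=\la_n}
\label{eq:gram}
\end{equation}
solves~\eqref{eq:KP}; see~\cite{LGZZ,Nakamura}. The \emph{reduced} solutions of~\cite{LGZZ} have $r=0$, and the \emph{regular} ones have $r=M$. Set $\la_0=0$; the index $0$ is omitted throughout if $r=0$. We denote
$$
\phi_n=\phi(z,\la_n),\qquad F_n=\Re\phi_n,\qquad p_n=x+2i\la_ny-12\la_n^2t.
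$$
For $n\geq1$, the form $p_n$ vanishes exactly on the line spanned by $v_n=(12|\la_n|^2,12b_n,1)$. We call the rays through $\pm v_n$ the \emph{lump rays}.

It is convenient to encode the solution by a subspace. For $n\geq1$, let $E_n\subset L^2((-\infty,0])$ be spanned by $e_{ns}=\xi^se^{\la_n\xi}/s!$ with $0\leq s<\mu_n$. Let $E_0=\CC^r$, with orthonormal basis $e_{0s}$, and write $c_{ij}=\langle\chi_i,\chi_j\rangle$ with $\chi_j\in E_0$. Put $E=E_0\oplus\cdots\oplus E_N$, where $E_0$ is orthogonal to the other summands. Let $D$ act as $d/d\xi$ on functions and as zero on $E_0$, and set $g(z)=e^{\phi(z,D)}$. For a subspace $W\subset E$ with basis $f_j$, define
$$
\tau_W(z)=\det\langle g(z)f_i,g(z)f_j\rangle>0,\qquad u_W=2\pa_x^2\log\tau_W.
$$
The solution~\eqref{eq:gram} is $u_V$, where $V$ is spanned by the vectors $\chi_j+\sum C_{j,ns}e_{ns}$.

We say that an estimate holds \emph{near} $z$ if it holds on a ball of any fixed radius centered at $z$, together with derivatives up to any fixed order. Constants depend on these choices and on the solution, but not on $z$. We have $u_V(z+z')=u_{g(z)V}(z')$, and $u_W(z')$ is smooth in $z'$ and in the point $W$ of the compact Grassmannian. Therefore
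\begin{equation}
\operatorname{dist}(g(z)V,W)\leq\varepsilon\quad\Longrightarrow\quad u=u_{g(-z)W}+O(\varepsilon)\ \text{ near }z.
\label{eq:principle}
\end{equation}

For a set $T$ of indices, let $L_T$ be spanned by the $e_{n0}$ with $n\in T\setminus\{0\}$, together with $E_0$ if $0\in T$. The building blocks of the general solution are the following.
\begin{enumerate}
\item \emph{Simple waves.} These are the $u_W$ with $W\subset L_{\{m,n\}}$. If $m,n\geq1$, a nonzero simple wave is the lump chain of~\cite{LGZZ}, with $\psi=\alpha e^{\phi_m}+\alpha'e^{\phi_n}$. If $m=0$, it is a line-soliton. We call it an $[m,n]$-wave. Its \emph{axis} is the set where the two pure exponentials in its $\tau$-function are equal.
\item \emph{Junctions.} These are the $u_W$ with $W\subset L_{\{l,m,n\}}$, and the crossings, for which $W$ is a sum of subspaces of $L_T$ and $L_{T'}$ for two disjoint pairs $T$ and $T'$. They have depth zero, and by Lemma~\ref{lem:darboux} below they reduce to rank at most two.
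\item \emph{Multi-lumps.} These are the rational solutions $u_W$ with $W\subset E_n$, $n\geq1$. If $s_1<s_2<\cdots$ are the degrees of the polynomial factors occurring in $W$, the number of lumps is $d(W)=\sum_i(s_i-i+1)$; see~\cite{CZ}.
\end{enumerate}

The position of these blocks is read off from the minors of $V$. Write a basis of $V$ as the rows of a matrix with columns $(n,s)$, and call the columns with a given $n$ the $n$-th \emph{block}. For a set $B$ of $M$ columns, let $\Delta_B$ be the corresponding minor. The \emph{type} of $B$ is the vector $k=(k_n)$, where $k_n$ is the number of its columns in block $n$. Its \emph{weight} is $w(B)=\sum_{n\geq1}w_n(B)$, where
$$
w_n(B)=\sum_{(n,s)\in B}s-\frac{k_n(k_n-1)}2.
$$
We call $B$ \emph{initial} if $w(B)=0$, that is, if it contains the columns $s<k_n$ of each block $n\geq1$. Let $\cK$ be the set of types of the nonzero minors, and let $d_k$ be the largest weight of a nonzero minor of type $k$. For $k\in\cK$ define
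\begin{equation}
h_k(z)=k\cdot F(z)+d_k\log R,\qquad
H_k(p)=\sum_B\Delta_B\,e_{B_0}\prod_{n\geq1}\frac{f_n(B)}{w_n(B)!}\,p_n^{w_n(B)}.
\label{eq:H}
\end{equation}
The sum is over the sets of type $k$ and weight $d_k$. Here $e_{B_0}$ is the exterior product of the $e_{0s}$ with $(0,s)\in B$, and equals $1$ if there are none. The positive integer $f_n(B)$ counts the ways to move the columns of $B$ in block $n$ to their initial positions, by unit steps down and without collisions.

A type is \emph{dominant} at a vector $\zeta\neq0$ if it maximizes $k\cdot F(\zeta)$ over $\cK$. We call the eigenvalues \emph{generic} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Any three or fewer forms $F_m-F_n$ are linearly independent, provided that the pairs $\{m,n\}$ are the edges of a forest.
\item[(G2)] For each $n\geq1$, the numbers
\begin{equation}
Q_{ln}=F_l(v_n)-F_n(v_n)=12a_l(b_l-b_n)^2-4(a_l-a_n)^2(a_l+2a_n)
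\label{eq:Q}
\end{equation}
are distinct for distinct $l$.
\item[(G3)] If $\zeta\neq0$ is not on a lump ray and $k$ is dominant at $\zeta$, then $H_k(p(\zeta))\neq0$.
\end{enumerate}
Finally, order the blocks by decreasing $\pm Q_{ln}$, order each block by decreasing $s$, and bring the matrix of $V$ to row echelon form. If the pivots in block $n$ are $s_1<s_2<\cdots$, set $\nu_n^\pm=\sum_i(s_i-i+1)$. We write $\delta_n$ for the unit vectors in the space of types.

\begin{theorem}
\label{thm:main}
For every choice of $\mu_n$, $C$ and $c$, the eigenvalues are generic outside a proper real algebraic subset. For generic eigenvalues, surround the lump rays by sufficiently narrow open cones. The following statements hold uniformly for large $R$.
\begin{enumerate}
\item[(a)] Near any $z$ outside the cones, $u$ is within $O(R^{-1/2})$ of a simple wave or a junction, possibly zero. Two types for which $h_k(z)$ is within a fixed distance of its maximum differ by at most one in each component $k_n$, $n\geq1$.
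\item[(b)] For $z$ outside the cones, let $h^{(1)}\geq h^{(2)}\geq h^{(3)}$ be the three largest of the numbers $h_k(z)$, with missing ones equal to $-\infty$. Near $z$,
$$
u=O\big(R^{-1}+e^{h^{(2)}-h^{(1)}}\big).
$$
Suppose that $h^{(1)}=h_k$ and $h^{(2)}=h_{k'}$ differ by at most a fixed constant, and that $h^{(1)}-h^{(3)}$ is sufficiently large. Then $k'=k-\delta_m+\delta_n$ for some $m\neq n$. Near $z$, the solution is within $O(R^{-1}+e^{h^{(3)}-h^{(1)}})$ of a nonzero $[m,n]$-wave, whose axis passes within a bounded distance of $z$.
\item[(c)] In the cone around $\pm v_n$ we have $u=u_{W_n^\pm}+O(R^{-1})$, where $W_n^\pm\subset E_n$ is a fixed subspace with $d(W_n^\pm)=\nu_n^\pm$.
\end{enumerate}
\end{theorem}

The theorem covers the limits $t\to\pm\infty$ on the whole plane, as well as $x^2+y^2\to\infty$ at fixed $t$. Outside the cones, the solution is concentrated along the \emph{diagram} on which $\max_kh_k$ is attained at least twice. By~(a), three competing types are never collinear, so they form a vertex of the diagram and not a multiple edge. By~(b), each edge carries exactly one simple wave, located at
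\begin{equation}
F_m-F_n=(d_{k'}-d_k)\log R+O(1).
\label{eq:position}
\end{equation}
Line-solitons can occur only if $c\neq0$. By~(c), exactly $\nu_n^-$ free lumps with eigenvalue $\la_n$ come in and $\nu_n^+$ go out.

\section{Lump chains: the solution away from the lump rays}

\subsection{Removal of invariant subspaces.}

For nonnegative integers $\kappa_n\leq\mu_n$, set
$$
I_\kappa=\spn\{e_{ns}:n\geq1,\ s<\kappa_n\},\qquad
\Theta_\kappa(\la)=\prod_{n\geq1}\left(\frac{\la-\la_n}{\la+\overline\la_n}\right)^{\kappa_n}.
$$
The following lemma is a form of the familiar Darboux phase shift.

\begin{lemma}
\label{lem:darboux}
If $I_\kappa\subset W$, then $u_W=u_{\Theta_\kappa(D)W}$. If $W$ is the orthogonal sum of $W_0\subset E_0$ and $W'$, then $u_W=u_{W'}$.
\end{lemma}

\begin{proof}
Write $f\in E$ as $f=(D+\overline\la_n)f_1$, and let $f_1(0)$ be the value at $\xi=0$ of the function part of $f_1$. Integration by parts gives $\langle f,e_{n0}\rangle=f_1(0)$ and $2\Re\langle Df_1,f_1\rangle=|f_1(0)|^2$. Hence
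$$
\|f\|^2-\|\Theta_{\delta_n}(D)f\|^2=2a_n|f_1(0)|^2=\frac{|\langle f,e_{n0}\rangle|^2}{\|e_{n0}\|^2}.
$$
So $\Theta_{\delta_n}(D)$ has the same effect on Gram matrices as the projection orthogonal to $e_{n0}$. It also commutes with $g(z)$. If $e_{n0}\in W$, it follows that $\tau_W$ is a constant multiple of $e^{2F_n}\tau_{\Theta_{\delta_n}(D)W}$, and the exponential does not affect $u$. Since $\Theta_{\delta_n}(D)I_\kappa=I_{\kappa-\delta_n}$ when $\kappa_n\geq1$, the first claim follows by induction. The second holds because $g(z)$ fixes $W_0$ pointwise and preserves its orthogonal complement.
\end{proof}

Note that $\Theta_\kappa(D)$ annihilates $I_\kappa$, acts on $E_0$ by a scalar of modulus one, and sends $e_{n\kappa_n}$ to $\theta_ne_{n0}$. Here $\theta_n\neq0$ is the leading Taylor coefficient of $\Theta_\kappa$ at $\la_n$.

\subsection{The leading terms of the minors.}

On $E_n$, $n\geq1$, we have $D=\la_n+J$ with $Je_{ns}=e_{n,s-1}$, and
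\begin{equation}
g(z)=e^{\phi_n}\exp(p_nJ+q_nJ^2-4tJ^3),\qquad q_n=iy-12\la_nt.
\label{eq:g}
\end{equation}
On exterior products, $J^j$ acts by the Leibniz rule and lowers the weight by $j$. The coefficients $p_n$, $q_n$ and $t$ are all $O(R)$. A term of degree $j$ in these coefficients therefore lowers the weight by at least $j$, with equality only if it involves the $p_n$ alone. Let $\Delta_B(z)$ denote the minors of $g(z)V$. For $k\in\cK$ we obtain
\begin{align}
\Delta_B(z)&=O\big(e^{h_k}R^{-w(B)}\big)\quad\text{for all $B$ of type $k$},\label{eq:upper}\\
\sum_{B\text{ initial of type }k}\Delta_B(z)e_{B_0}&=e^{k\cdot\phi}\big(H_k(p)+O(R^{d_k-1})\big).\label{eq:leading}
\end{align}
Minors whose type is not in $\cK$ vanish identically. Different sets $B$ may contribute the same monomial to $H_k$, so we must rule out complete cancellation.

\begin{lemma}
\label{lem:nonzero}
For every $k\in\cK$, the polynomial $H_k$ is not identically zero.
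\end{lemma}

\begin{proof}
We use the weight splitting theorem of Frank~\cite{Frank}. It states that if a common basis $B$ of two matroids has maximal weight for a real weight function $\sigma$, then $\sigma=\sigma'+\sigma''$, where $B$ maximizes $\sigma'$ among all bases of the first matroid and $\sigma''$ among all bases of the second. Any other common basis of maximal weight then has the same two properties.

The bases of our first matroid are the sets with $\Delta_B\neq0$, and those of the second are the sets of type $k$. Give the column $(n,s)$ the weight $\sigma=\varepsilon_ns$, where $\varepsilon_0=0$, and $\varepsilon_1,\ldots,\varepsilon_N$ are close to $1$ and linearly independent over $\mathbb Q$. Let $B$ and $B'$ be common bases of maximal weight. Then $w(B)=w(B')=d_k$. We claim that they agree outside block $0$.

Since both sets maximize $\sigma''$ in each block, $\sigma''$ is constant on the part of their symmetric difference lying in a given block. Since both maximize $\sigma'$ in the first matroid, they have the same multiset of $\sigma'$-weights. So there is a bijection $\pi:B\setminus B'\to B'\setminus B$ preserving $\sigma'$. For each $\beta\in B\setminus B'$, draw an arrow from the block of $\beta$ to the block of $\pi(\beta)$. The sets have the same type, so the resulting directed graph is a union of simple cycles, possibly loops.

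Sum the identities $\sigma'(\beta)=\sigma'(\pi(\beta))$ along one cycle. The values of $\sigma''$ cancel, leaving $\sum\varepsilon_n(s_n-s_n')=0$. The sum is over the blocks of the cycle, with $(n,s_n)\in B\setminus B'$ and $(n,s'_n)\in B'\setminus B$. As $s_n\neq s_n'$, no block $n\geq1$ can occur. This proves the claim.

Every nonzero minor contributing to the monomial $\prod p_n^{w_n(B)}$ has maximal $\sigma$-weight. By the claim, these minors have distinct factors $e_{B_0}$, so they cannot cancel.
\end{proof}

For $\zeta\neq0$, partition the indices into \emph{tie classes} $T$ according to the value of $F_n(\zeta)$. Order the blocks by decreasing $F_n(\zeta)$, and bring the matrix of $V$ to row echelon form. Take the rows whose pivots lie in $T$, and let $V_T$ be the span of their components in $\bigoplus_{n\in T}E_n$. Replacing any row component by one from a lower class strictly decreases $k\cdot F(\zeta)$. Hence the dominant types of $V$ are exactly the types of $\bigoplus_TV_T$, and the two spaces have the same minors of these types, up to a common factor. For dominant $k$, it follows that
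\begin{equation}
H_k=\mathrm{const}\cdot\prod_TH^T_{k|T},
\label{eq:factor}
\end{equation}
where $H^T$ denotes the polynomials~\eqref{eq:H} of the space $V_T$.

\subsection{Generic eigenvalues.}

We now prove the first assertion of Theorem~\ref{thm:main}. It suffices to find finitely many polynomials in the $a_n$ and $b_n$, none identically zero, whose nonvanishing implies (G1)--(G3). For (G2) this is clear from~\eqref{eq:Q}.

For (G1), note that the gradients $\nabla F=(a,-2ab,12ab^2-4a^3)$ do not lie in any affine plane as $\la=a+ib$ varies. Choose a root in each tree of the forest, taking the index $0$ if it is present, and add the edges moving away from the roots. Each edge introduces a new index $n\geq1$, and $\la_n$ can be chosen so that the new form is independent of the preceding ones. Hence a suitable determinant is not identically zero.

Condition (G1) implies that at any $\zeta\neq0$, the tie classes with more than one element consist of at most two pairs, or of a single triple. For (G3) we examine the factors in~\eqref{eq:factor}. They belong to a finite list, indexed by ordered partitions and types, that does not depend on the eigenvalues. By Lemma~\ref{lem:nonzero}, each has a nonzero scalar component $H$, which is a homogeneous polynomial in at most three of the $p_n$. A polynomial in one variable is a monomial, and does not vanish off the lump rays.

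If there are two variables, $H$ is a product of linear forms $\alpha p_m+\alpha'p_n$. We need the real linear map $z\mapsto(F_m-F_n,\ \alpha p_m+\alpha'p_n)\in\RR\times\CC$ to be invertible. Take real eigenvalues $a\neq a'$. On the plane $F_m=F_n$ we have $x=4(a^2+aa'+a'^2)t$, and
$$
\alpha p_m+\alpha'p_n=4(a'-a)Xt+2iYy,\qquad X=\alpha(a'+2a)-\alpha'(a+2a'),\quad Y=\alpha a+\alpha'a'.
$$
The map is invertible if $\Re(X\overline Y)\neq0$. With $\rho=\Re(\alpha\overline{\alpha'})$, we find
$$
\Re(X\overline Y)=(2|\alpha|^2-\rho)a^2+(|\alpha|^2-|\alpha'|^2)aa'+(\rho-2|\alpha'|^2)a'^2.
$$
Since $|\rho|\leq|\alpha||\alpha'|$, this vanishes identically only if $\alpha=\alpha'=0$. So the determinant of the map is a nonzero polynomial.

If there are three variables, then $\zeta$ is proportional to $\zeta_*=\nabla(F_l-F_m)\times\nabla(F_l-F_n)$, which is polynomial in the $a_j$ and $b_j$. For distinct positive eigenvalues, $\zeta_*=(0,\eta,0)$ with $\eta\neq0$, and $p_j(\zeta_*)=2i\eta a_j$. Then $H(p(\zeta_*))$ is a nonzero multiple of $H(a_l,a_m,a_n)$, which is not identically zero. This completes the proof.

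\subsection{Reduction to depth zero.}
\label{subsec:local}

We prove part~(a). By compactness, it is enough to work in a small conical neighborhood of a unit vector $\zeta$ that is not on a lump ray. By (G3), we have $|H_k(p(z))|\asymp R^{d_k}$ in this neighborhood for all types dominant at $\zeta$. For all other types, $e^{h_k-h^{(1)}}$ is exponentially small in $R$.

Let $k$ maximize $h_k(z)$. By~\eqref{eq:leading}, there is an initial set $B$ of type $k$ with $|\Delta_B(z)|\asymp e^{h_k}$. The space $g(z)V$ has a basis of the form
$$
e_\beta+\sum_{\gamma\notin B}A_{\beta\gamma}e_\gamma,\qquad\beta\in B.
$$
Each minor of $A$ equals $\pm\Delta_{B'}(z)/\Delta_B(z)$, where $B'$ is obtained from $B$ by exchanging the row labels of the minor for its column labels. By~\eqref{eq:upper}, these minors are bounded, and they are $O(R^{-1})$ unless $B'$ is initial and of dominant type.

For $n\geq1$, put $\beta_n=(n,k_n-1)$ and $\gamma_n=(n,k_n)$, when these labels exist. The entry $A_{\beta\gamma}$ is then $O(R^{-1})$ unless all of the following hold:
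\begin{itemize}
\item $\beta$ lies in block $0$ or is one of the $\beta_n$;
\item $\gamma$ lies in block $0$ or is one of the $\gamma_n$;
\item their blocks belong to the same tie class at $\zeta$, and $(\beta,\gamma)\neq(\beta_n,\gamma_n)$ for all $n$.
\end{itemize}
Now consider a $2\times2$ minor with rows $\beta_n,\beta$ and columns $\gamma_n,\gamma$. The corresponding set $B'$ contains $\gamma_n$ but not $\beta_n$, so it is not initial. This minor and the entry $A_{\beta_n\gamma_n}$ are both $O(R^{-1})$, and therefore
\begin{equation}
A_{\beta_n\gamma}A_{\beta\gamma_n}=O(R^{-1})\quad\text{for all }\beta,\gamma.
\label{eq:product}
\end{equation}
Hence either the entire row $\beta_n$ or the entire column $\gamma_n$ is $O(R^{-1/2})$.

For each $n$ where both exist, replace the smaller of the two by zero. Also replace by zero all entries that fail one of the three conditions above. We obtain a space $W_*$ at distance $O(R^{-1/2})$ from $g(z)V$. Set $\kappa_n=k_n$ if the row $\beta_n$ is zero or absent, and $\kappa_n=k_n-1$ otherwise. Then
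\begin{equation}
I_\kappa\subset W_*\subset E_0\oplus\spn\{e_{ns}:n\geq1,\ s\leq\kappa_n\},
\label{eq:sandwich}
\end{equation}
and $W_*$ is a direct sum over the tie classes.

By Lemma~\ref{lem:darboux}, we may replace $W_*$ by $\Theta_\kappa(D)W_*$, which is a direct sum of subspaces of the $L_T$. A summand belonging to a one-element class lies in $E_0$, or is zero, or is spanned by some $e_{n0}$, so it is removed by the same lemma. By (G1), at most two pairs or one triple remain. The operator $g(-z)$ preserves each $L_T$, so~\eqref{eq:principle} gives the first claim of~(a).

If $h_k-h_{k'}$ is bounded, then $k'$ is dominant at $\zeta$ for large $R$. By~\eqref{eq:leading}, some minor of type $k'$ is comparable to $\Delta_B(z)$. The corresponding minor of $W_*$ is then nonzero, and~\eqref{eq:sandwich} gives $k'_n\in\{\kappa_n,\kappa_n+1\}$. This is the second claim.

\subsection{The position and phase of the chains.}

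To prove~(b), we use the same matrix $A$. By~\eqref{eq:upper}, all entries are $O(R^{-1}+e^{h^{(2)}-h^{(1)}})$, except those with both labels in block $0$. Deleting the small entries leaves a space $W_0\oplus I_k$ with $W_0\subset E_0$. Its solution is zero by Lemma~\ref{lem:darboux}, which proves the first estimate.

Now let $\varepsilon=R^{-1}+e^{h^{(3)}-h^{(1)}}$, and suppose that $h_k-h_{k'}$ is bounded. Keep the entries with both labels in block $0$, and those for which $B-\beta+\gamma$ is initial of type $k'$. All other entries are $O(\varepsilon)$, and we delete them. As above, if $\varepsilon$ is small, the resulting space $W_*$ has a minor of type $k'$ that is comparable to its minor on $B$. So $W_*$ is not of the form $W_0\oplus I_k$, and some entry of the second kind has been kept. This means that $k'=k-\delta_m+\delta_n$.

Apply Lemma~\ref{lem:darboux} with $\kappa=k-\delta_m$, ignoring the component of index $0$. If $m,n\geq1$, we are left with the line spanned by $\theta_me_{m0}+A_{\beta_m\gamma_n}\theta_ne_{n0}$, where $|A_{\beta_m\gamma_n}|\asymp1$. If one index is $0$ and the other is $l$, we are left with a subspace of $L_{\{0,l\}}$. Its $\tau$-function is $\alpha+\alpha'e^{2F_l}$, where $\alpha\asymp\alpha'$ are positive. In both cases we obtain a nonzero simple wave with axis at a bounded distance from the origin. Together with~\eqref{eq:principle}, this proves~(b).

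For reduced solutions, the argument also gives the positions of the lumps along the chain. Put $\epsilon_n=(-1)^{\kappa_{n+1}+\cdots+\kappa_N}$. By~\eqref{eq:leading},
$$
A_{\beta_m\gamma_n}=\epsilon_m\epsilon_ne^{\phi_n-\phi_m}H_{k'}/H_k+O(R^{-1}).
$$
Near $z$, the chain is therefore the rank one solution with eigenfunction
$$
\psi(z')=\epsilon_m\theta_mH_k(p(z))\,e^{\phi(z',\la_m)}+\epsilon_n\theta_nH_{k'}(p(z))\,e^{\phi(z',\la_n)}.
$$

\section{Individual lumps: emission and absorption}

We now prove part~(c). By (G2), all tie classes at $\zeta=\pm v_n$ have one element. Row reduction produces subspaces $V_l\subset E_l$, and there is a single dominant type, $k_l=\dim V_l$. The inverse of the unipotent factor in~\eqref{eq:g} grows polynomially. Hence the largest minor of type $k$ of $g(z)V$ is at least $e^{k\cdot F}$ times a fixed negative power of $R$. In a narrow cone, the minors of all other types are exponentially smaller. So $g(z)V$ is exponentially close to $\bigoplus_lg(z)V_l$.

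If $l\neq0,n$, then $v_l\neq v_n$, and $|p_l|\asymp R$ in the cone. Apply~\eqref{eq:upper}, \eqref{eq:leading} and Lemma~\ref{lem:nonzero} to the space $V_l$, whose polynomial $H$ is a monomial in $p_l$. They show that $g(z)V_l$ is within $O(R^{-1})$ of $\spn\{e_{ls}:s<k_l\}$.

Let $\kappa_l=k_l$ for $l\neq n$, and $\kappa_n=0$. We have shown that $g(z)V$ is within $O(R^{-1})$ of $g(z)(V_0\oplus I_\kappa\oplus V_n)$. By~\eqref{eq:principle} and Lemma~\ref{lem:darboux},
$$
u=u_{W_n^\pm}+O(R^{-1}),\qquad W_n^\pm=\Theta_\kappa(D)V_n.
$$
Since $\Theta_\kappa(\la_n)\neq0$, the operator $\Theta_\kappa(D)$ preserves the degrees of the polynomial factors in $E_n$. The degrees occurring in $V_n$ are the pivots in block $n$, so $d(W_n^\pm)=\nu_n^\pm$. The proof of Theorem~\ref{thm:main} is complete.

\section{Special families: honeycombs and bound states}

\subsection{Coefficients in general position.}

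Suppose that $c=0$ and that all maximal minors of $C$ are nonzero. Then $\cK$ consists of all $k$ with $0\leq k_n\leq\mu_n$ and $\sum k_n=M$. For each type, the only set of maximal weight consists of the top $k_n$ columns of each block. Hence
$$
d_k=\sum_nk_n(\mu_n-k_n),\qquad H_k=\mathrm{const}\cdot\prod_np_n^{k_n(\mu_n-k_n)},
$$
and (G3) holds automatically.

\begin{theorem}
\label{thm:general}
Let $c=0$, let all maximal minors of $C$ be nonzero, and assume (G1) and (G2).
\begin{enumerate}
\item[(a)] For $R>1$, the chain diagram is the preimage of the walls of the Euclidean Voronoi diagram of $\cK$ under the map
$$
z\mapsto\left(\frac{F_n(z)}{2\log R}+\frac{\mu_n}2\right)_{n=1}^N.
$$
\item[(b)] The lump numbers are
$$
\nu_n^\pm=k_n^\pm(\mu_n-k_n^\pm),\qquad
k_n^\pm=\min\Big\{\mu_n,\ \max\Big\{0,\ M-\sum_{l:\ \pm Q_{ln}>0}\mu_l\Big\}\Big\}.
$$
In the cone around $\pm v_n$, the solution is a sum of $\nu_n^\pm$ single lumps, up to a uniform error $O(|t|^{-1/2})$. Their centers satisfy $p_n=\sqrt{48a_nt}\,\xi_j+O(1)$, where the $\xi_j$ are the roots of the Wronskian of the Hermite polynomials of degrees $\mu_n-k_n^\pm,\ldots,\mu_n-1$.
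\end{enumerate}
\end{theorem}

\begin{proof}
Completing the square shows that $h_k$ equals $-\log R$ times the squared distance from $k$ to the point in~(a), plus a term independent of $k$. This proves~(a). The pivots in the echelon form are the first $M$ columns, which gives the formula for $\nu_n^\pm$.

It remains to separate the multi-lump $u_W$, where $W=W_n^\pm$. The appearance of Hermite Wronskians here is known~\cite{CZ,YY1,YY2}; we include a proof of the uniform estimate. Drop the index $n$, write $k=k_n^\pm$, and assume that $d=k(\mu-k)>0$. The degrees in $W$ are $\mu-k,\ldots,\mu-1$.

Consider the minors of $g(z)W$ without their exponential factor. Let $P_0$ be the initial minor, and let $P_1$ be the only minor of weight one. As polynomials in $p$, $q$ and $t$, they satisfy $P_1=\pa_pP_0$. Put $\rho=|p|+|t|^{1/2}$. We have $q=-12at+i\Im p/(2a)$, so $q=-12at+O(\rho)$. Counting weights in~\eqref{eq:g}, we find, after normalization,
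$$
P_0=\Omega(p,-12at)+O(\rho^{d-1}),\qquad P_1=\pa_p\Omega(p,-12at)+O(\rho^{d-2}),
$$
while all other minors are $O(\rho^{d-2})$. Here $\Omega(p,q)$ is the Wronskian in $p$ of the coefficients of $w^{\mu-k},\ldots,w^{\mu-1}$ in $e^{pw+qw^2}$. These coefficients are rescaled Hermite polynomials in $p/(2\sqrt{-q})$. So $\Omega(p,-12at)$ has degree $d$ in $p$, and its roots are $p^{(j)}=\sqrt{48at}\,\xi_j$.

A Wronskian of Hermite polynomials of consecutive positive degrees has only simple roots (see~\cite{Duran}, and~\cite{FHV} for the root at the origin). By homogeneity, $|\Omega|+\rho|\pa_p\Omega|\asymp\rho^d$, so $|P_0|+|P_1|\gtrsim\rho^{d-1}$. Thus $g(z)W$ is within $O(\rho^{-1})$ of the space spanned by $e_0,\ldots,e_{k-2}$ and $P_0e_{k-1}+P_1e_k$. It follows that
$$
u_W(z)=U(P_0/P_1)+O(\rho^{-1}),
$$
where $U$ is a smooth function on the Riemann sphere with $U(\infty)=0$. By Lemma~\ref{lem:darboux}, $U(p+\mathrm{const})$ is a single lump.

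Fix $t$ and a small $\eta>0$. At $p=p^{(j)}$ we have $|P_1|\asymp\rho^{d-1}$, and the ratio $w_j=P_0/P_1$ is bounded. For $|p-p^{(j)}|\leq\eta|t|^{1/2}$, Taylor expansion gives
$$
P_0/P_1=w_j+p-p^{(j)}+O\big((1+|p-p^{(j)}|^2)|t|^{-1/2}\big).
$$
In the spherical metric this error is $O(|t|^{-1/2})$. Outside these discs, $|P_0/P_1|\gtrsim\rho$. Therefore $u_W=\sum_jU(p-p^{(j)}+w_j)+O(|t|^{-1/2})$ on the whole plane.
\end{proof}

Part~(a) shows that consecutive parallel $[m,n]$-chains in a bundle are separated by $4\log R+O(1)$ in the variable $F_m-F_n$. It also describes the triple points. Take $N=3$ and $\mu_1,\mu_2,\mu_3\geq M$, and suppose that $F_1=F_2=F_3$ defines a point of the $(x,y)$-plane for each $t$. Then $\cK$ is a triangular array of side $M$. As $|t|\to\infty$, the triple point opens into a honeycomb whose edges have length of order $\log|t|$. It has $M^2$ triple junctions, $(M-1)(M-2)/2$ closed hexagonal cells, and $3M$ chains leaving it.

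To illustrate~(b), take two real eigenvalues, so that $Q_{12}$ and $Q_{21}$ are negative. If $M=1$, then no lumps come in and $\mu_1+\mu_2-2$ lumps are emitted. The case $(\mu_1,\mu_2)=(1,2)$ is the example of~\cite{LGZZ}. If $M=\mu_1+\mu_2-1$, then $\mu_1+\mu_2-2$ lumps come in, and all are absorbed.

\subsection{A bound state of two chains.}

Condition (G3) cannot be removed from Theorem~\ref{thm:main}. Let $c=0$, $\la_1=1$, $\la_2=2$, and
$$
\psi_1=e^{\phi_1}+5e^{\phi_2},\qquad\psi_2=p_1e^{\phi_1}-4p_2e^{\phi_2}.
$$
Conditions (G1) and (G2) hold. At $\zeta=(28,0,1)$ we have $\phi_1=\phi_2=24$, $p_1=16$ and $p_2=-20$, so the polynomial $H_{(1,1)}=-5p_1-4p_2$ vanishes. Translation by $s\zeta$ sends $\psi_1$ to $e^{24s}\psi_1$, and $\psi_2$ to $e^{24s}(\psi_2+16s\psi_1)$. Hence $u$ is a traveling wave.

With only two indices, the local models in part~(a) are simple waves, and these form a compact family. If~(a) held along $\zeta$, then $u$ would coincide with a simple wave on a ball, and hence everywhere by analyticity. However, $\tau\asymp e^{4x}$ as $x\to-\infty$ and $\tau\asymp e^{8x}$ as $x\to+\infty$, which gives $\int u\,dx=8$. For a simple wave with these eigenvalues, the integral is $0$ or $4$. This solution therefore keeps a core of positive depth for all time.

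\section{Summary and conclusion}

For generic eigenvalues, every Grammian solution of KP-I with a positive semidefinite constant matrix resolves at infinity into simple lump chains, line-solitons, junctions of rank at most two, and multi-lumps. The waves lie along the corner locus of $\max_k(k\cdot F+d_k\log R)$, and the numbers of incoming and outgoing lumps are found by row reduction. This confirms the picture conjectured in~\cite{LGZZ}, with the correction that the polynomial factors remain visible at all distances, through the logarithmic displacement~\eqref{eq:position}. Our results are asymptotic, and do not follow individual lumps through the bounded region of space-time in which they are emitted or absorbed. The classification of the bound states that occur for non-generic eigenvalues remains open.

\end{document}
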